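\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hf}{{\mathbb H}_5}
\newcommand{\HH}{\mathfrak h}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\OO}{{\rm O}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

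\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{A short proof of the lifting theorem for CAP forms on $\OO(1,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Narita, Pitale and Wagh lifted Maass cusp forms of square-free level to non-tempered cusp forms on the group $\OO(1,5)$ attached to a definite quaternion algebra. We give a short proof of their theorem. The kernel of the lift is the exterior derivative of a scalar theta series, and one Poisson summation gives the Fourier expansion at every cusp. The Hecke eigenvalues are found by counting the neighbours of a lattice that contain a given vector. Non-vanishing is read off from one Fourier coefficient, at a cusp supplied by Meyer's theorem. Oldforms are included throughout. The same count determines the local components of the associated CAP representation.
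\end{abstract}

\tableofcontents

\section{Introduction}
The examples of Kurokawa \cite{Ku} and of Howe and Piatetski-Shapiro \cite{HPS} showed that a cuspidal representation can have non-tempered local components. Explicit real analytic examples on hyperbolic spaces were later obtained by lifting Maass forms. Muto, Narita and Pitale \cite{MuNP} treated $\GL_2$ over the quaternion algebra of discriminant $2$, and Li, Narita and Pitale \cite{LNP} treated $\OO(1,8n+1)$. Narita, Pitale and Wagh \cite{NPW} then constructed a lift to $\OO(1,5)$ for every definite quaternion algebra over $\Q$. The purpose of this paper is to give a simpler proof of their results.

We begin with the statements. Let $B$ be a definite quaternion algebra over $\Q$ of discriminant $N$, with reduced norm $q$ and bilinear form $(\beta,x)={\rm tr}(\beta\bar x)$. Let $\cO$ be a maximal order, $\cO'$ its dual, and $\Gamma$ the orthogonal group of the sum of $\cO$ and a hyperbolic plane. Write $e(x)=\exp(2\pi ix)$ and $\tau=u+iv\in\HH$. Let
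\[
f(\tau)=\sum_{n\ne0}c_f(n)W_{0,ir/2}(4\pi|n|v)e(nu)\in S(\Gamma_0(N),r)
\]
be a Maass cusp form with Laplace eigenvalue $(r^2+1)/4$ and Atkin--Lehner eigenvalues $\varepsilon_t=\prod_{p|t}\varepsilon_p$ for $t|N$. Put $c_f(n)=0$ for $n\notin\Z$. On the hyperbolic space $\Hf=\{(x,y):x\in B\otimes\R,\ y>0\}$ define
\begin{align}
F_f(x,y)&=\sum_{0\ne\beta\in\cO'}A(\beta)\,y^2K_{ir}\big(4\pi\sqrt{q(\beta)}\,y\big)\,e((\beta,x)),\label{F}\\
A(\beta)&=\sqrt{q(\beta)}\sum_{\substack{m\ge1\\ \beta/m\in\cO'}}\ \sum_{t|N}\mu(t)\,\varepsilon_t\,c_f\Big(\frac{-t\,q(\beta)}{m^2}\Big),\label{A}
\end{align}
where $\mu(t)$ is the M\"obius function. These are the coefficients of \cite{NPW}, indexed differently (Remark \ref{compare}).

\begin{theorem}\label{main}
Let $f\ne0$ be as above.
\begin{enumerate}
\item $F_f$ is a non-zero cusp form in $\cM(\Gamma,ir)$.
\item If $f$ is a Hecke eigenform, with eigenvalues $\lambda_p$ for $p\nmid N$, then $F_f$ is an eigenfunction of the Hecke algebra $\cH_p$ for every prime $p$.
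\item For $p\nmid N$ the generators $C^{(1)},C^{(2)},C^{(3)}$ of $\cH_p$ have the eigenvalues
\[
\mu_1=p^2(\lambda_p^2+p+p^{-1}),\qquad
\mu_k=R_k\Big(\mu_1-\frac{p^{k-1}-1}{p^k-1}P\Big)\quad(k=2,3),
\]
where $R_2=(p+1)^2$, $R_3=2p(p+1)$ and $P=(p^2+1)(p^2+p+1)$.
\item For $p|N$ and $f$ a newform, the generator $C^{(1)}$ of $\cH_p$ has the eigenvalue $p^3+p^2+p-1$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{NPW}, where $R_k$ and $P$ are written $|R_2^{(k-1)}|$ and $f_{3,1}$. The value $p^3+p^2-p+1$ printed there in part 4 is a misprint: the value above is the one proved in \cite[Theorem 6.6]{NPW} and used in the rest of that paper. We also recover \cite[Theorem 1.2]{NPW}.

\begin{theorem}\label{main2}
Let $f$ be a newform, $\sigma$ its cuspidal representation of $\GL_2(\A)$, and $\lambda_p=\alpha_p+\alpha_p^{-1}$ for $p\nmid N$. Let $\pi$ be the representation of $\OO(1,5)(\A)$ generated by $F_f$.
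\begin{enumerate}
\item $\pi$ is irreducible, so that $\pi=\otimes'_v\pi_v$.
\item For $p\nmid N$, $\pi_p$ is spherical with Satake parameter $\diag(\alpha_p^2,p,1,1,p^{-1},\alpha_p^{-2})$.
\item For $p|N$, $\pi_p$ is the spherical constituent of the unramified principal series $I(\chi)$ with $\chi(p)=p$.
\item No $\pi_p$ with $p<\infty$ is tempered. If $r$ is real, $\pi_\infty$ is tempered.
\item $\pi$ is CAP for the parabolic subgroup of $\OO(3,3)$ with Levi factor $\GL_1\times\OO(2,2)$.
\item If $\Pi$ is the representation of $\GL_4(\A)$ induced from $|\det|^{-1/2}\sigma\times|\det|^{1/2}\sigma$, then
\[
L(F_f,{\rm std},s)=L(\Pi,\wedge^2,s)=L(\sym^2f,s)\zeta(s-1)\zeta(s)\zeta(s+1).
\]
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{NPW}. Ours differs from it in three places.

First, \cite{NPW} converts $f$ into a vector valued form, computes that form from genus symbols and a formula of Scheithauer, and inserts the result in Borcherds' general Fourier expansion \cite[Theorem 7.1]{Bo}. We integrate $f$ itself against $d\omega$, where $\omega$ is the ordinary Siegel theta series regarded as a $1$-form. The degenerate term of $\omega$ is closed, and the other terms unfold directly to \eqref{A}. Partial Poisson summation followed by unfolding is the method of Niwa \cite{Ni} and Borcherds \cite{Bo}; here it is short enough to carry out in full.

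Second, the Hecke theory of \cite{NPW} rests on an adelic Fourier expansion, Sugano's local theory \cite{Su} and Section 4 of \cite{LNP}. We replace all three by one counting lemma, Lemma \ref{count}. For $p\nmid N$ the idea is that of Eichler's commutation relation \cite{Ei}; see Chenevier--Lannes \cite{CL} for $C^{(1)}$ and Walling \cite{Wa} for higher neighbours, both in the definite case. For $p|N$ we combine the count with the vanishing of the trace of $\omega$ to level $N/p$, which for definite maximal lattices is in B\"ocherer--Nebe \cite[Section 3]{BN}. This also covers oldforms at $p|N$. They are included in part 2 of Theorem \ref{main} but not in \cite[Theorem 6.6]{NPW}.

Third, non-vanishing is deduced in \cite{NPW} from the Hecke theory and a theorem of Ramakrishnan, because $\cO'$ need not represent the index of a given non-zero coefficient of $f$. We move to a cusp whose lattice does represent it. For unimodular lattices, Marshall, Narita and Pitale \cite[Introduction]{MaNP} remark that one could use a cusp whose lattice represents all positive integers. We need only one number to be represented, and Meyer's theorem provides such a cusp.

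Section \ref{prelim} states the classical facts that we assume. Section \ref{theta} computes the lift, and Section \ref{cusp} deduces automorphy and cuspidality. Sections \ref{hecke} and \ref{nonvan}, which are independent of each other, complete the proof of Theorem \ref{main}. Section \ref{cap} proves Theorem \ref{main2}.

\section{Preliminaries}\label{prelim}
This section fixes notation and recalls standard facts on lattices and Maass forms.

\subsection{Orthogonal groups and modular forms}
Let $V=\Q\oplus B\oplus\Q$, with $q(a,\beta,c)=q(\beta)-ac$ and $(\xi,\xi')=q(\xi+\xi')-q(\xi)-q(\xi')$. This form has signature $(5,1)$. It is the negative of the form in \cite{NPW} and has the same orthogonal group $\cG$. The group $\Gamma$ is the stabilizer of $L_\cO=\Z\oplus\cO\oplus\Z$. We identify $\Hf$ with $\{\nu\in V\otimes\R:q(\nu)=-1\}/\pm1$ by
\begin{equation}\label{nu}
\nu(x,y)=y^{-1}\big(y^2+q(x),\ x,\ 1\big).
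\end{equation}
In coordinates with $q(x)=\sum x_l^2$, the Laplacian is $\Delta=y^2(\sum\partial_{x_l}^2+\partial_y^2)-3y\partial_y$. The space $\cM(\Gamma,ir)$ consists of the smooth $\Gamma$-invariant functions of moderate growth with $\Delta F=-(r^2+4)F$.

\subsection{Quaternion algebras and maximal lattices}
A lattice in $V$ is \emph{maximal} if it is maximal among the lattices on which $q$ is integral. The local description of maximal orders \cite{Vo} gives
\[
D:=\cO'/\cO=\bigoplus_{p|N}D_p,
\]
where $(D_p,pq)$ is the anisotropic plane over $\F_p$. We set $D_p=0$ for $p\nmid N$. Thus $q:D\to N^{-1}\Z/\Z$ is onto, and the denominator of $q(\kappa)$ is the order of $\kappa$. In particular $L_\cO$ is maximal. The maximal lattices form a single genus \cite{Ei}. So every maximal $L$ has $L'/L\simeq D$, and for $t|N$
\begin{equation}\label{Lt}
L^{(t)}:=L'\cap t^{-1}L=\{\xi\in L':tq(\xi)\in\Z\}.
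\end{equation}

Let $z\in L$ be primitive and isotropic. If $(z,L)=n\Z$, then $z/n\in L^{(1)}=L$ by \eqref{Lt}, so $n=1$. Choose $w\in L$ with $(z,w)=-1$ and put $z'=w+q(w)z$. Then
\begin{equation}\label{split}
L=\Z z\oplus\Lambda\oplus\Z z',\qquad q(az+\beta+cz')=q(\beta)-ac,
\end{equation}
where $\Lambda$ is positive definite of rank $4$ and $\Lambda'/\Lambda\simeq D$. We define $\Lambda^{(t)}$ as in \eqref{Lt}. Formula \eqref{nu}, with $x\in\Lambda\otimes\R$, gives coordinates on $\Hf$ at the cusp $z$.

\subsection{Maass forms}\label{maass}
For $t|N$ put
\[
\Sigma_t=\big\{\mat abcd\in\SL_2(\Z):\ t\mid a,\ \ (N/t)\mid c\big\}.
\]
This is one coset $\gamma\,\Gamma_0(N)$, and $\tau\mapsto\gamma(\tau)/t$ is the Atkin--Lehner involution attached to $t$. Thus $f(\gamma(\tau)/t)=\varepsilon_tf(\tau)$ for $\gamma\in\Sigma_t$.

For a fixed prime $p$, the following operators act by pull-back on functions and on differential forms:
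\[
\sU h=\sum_{l=0}^{p-1}h\Big(\frac{\tau+l}p\Big),\qquad \sV h=h(p\tau),\qquad \sT=\sU+\sV,\qquad
\sW h=h\Big(\frac{\gamma(\tau)}p\Big)\quad(p|N,\ \gamma\in\Sigma_p).
\]
At levels prime to $p$, $\sT$ is the self-adjoint Hecke operator, and $\lambda_p$ is defined by $\sT f=p^{1/2}\lambda_pf$. For $p|N$, $\sW$ is a self-adjoint involution at level $N$ and agrees with $\sV$ on forms of level $N/p$. The trace from level $N$ to level $N/p$, a sum over $p+1$ cosets, is $\Tr=1+\sU\sW$.

We use newform theory \cite{AL,Cas} in the following form. Each joint eigenspace in $S(\Gamma_0(N),r)$ of the Hecke operators prime to $N$ has a basis $\{f_0(d\tau):d\mid N/N_0\}$, where $f_0$ is a newform of some level $N_0|N$. We have $c_{f_0}(-1)=\pm c_{f_0}(1)\ne0$. If $p|N_0$, then $\Tr$ kills the eigenspace.

\section{Theta lifts}\label{theta}
In this section we attach a theta lift to each maximal lattice $L$ and expand it at an arbitrary cusp.

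\subsection{The theta kernel}
For a subset $E$ of a lattice in $V$ and for $\nu\in\Hf$, define a $1$-form on $\HH$ by
\[
\omega[E]=v^{1/2}\sum_{\xi\in E}e(q(\xi)\tau)\exp\big(-\pi v(\xi,\nu)^2\big)\,d\tau.
\]
The series converges because $q(\xi)+\frac12(\xi,\nu)^2$ is positive definite. For $E\subset\Lambda'$ and $w\in\Lambda\otimes\C$ put $\vartheta[E](\tau,w)=\sum_{\beta\in E}e(q(\beta)\tau+(\beta,w))$, and write $\vartheta_t=\vartheta[\Lambda^{(t)}]$.

We need the classical transformation law \cite[Theorem 4.1]{Bo}. For $\gamma=\mat abcd\in\SL_2(\Z)$ and $j=c\tau+d$ it reads
\begin{equation}\label{law}
\begin{aligned}
\big(\gamma^*\omega[L+\kappa]\big)_{\kappa\in D}&=\rho(\gamma)\big(\omega[L+\kappa]\big)_{\kappa\in D},\\
\big(\vartheta[\Lambda+\kappa](\gamma\tau,w/j)\big)_{\kappa\in D}&=j^2e(cq(w)/j)\,\rho(\gamma)\big(\vartheta[\Lambda+\kappa](\tau,w)\big)_{\kappa\in D}.
\end{aligned}
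\end{equation}
Here $\rho=\bigotimes_{p|N}\rho_p$ is the unitary Weil representation on $\C[D]=\bigotimes\C[D_p]$, with standard basis $(\mathbf e_\kappa)$. The form $D_p$ has level $p$, order $p^2$ and Gauss sum $\sum_\kappa e(q(\kappa))=-p$. Hence $\rho_p(\Gamma_0(p))$ fixes $\mathbf e_0$, and $\rho_p(S)\mathbf e_0=-p^{-1}\sum_{\kappa\in D_p}\mathbf e_\kappa$ for $S=\mat0{-1}10$; see \cite[Section 4]{Sch}.

\begin{lemma}\label{AL}
For $\gamma\in\Sigma_t$ and $x\in\Lambda\otimes\R$,
\[
\gamma^*\omega[L^{(t)}]=\mu(t)\,t\,\omega[L],\qquad
\gamma^*\big(\vartheta_t(\tau,x)\,d\tau\big)=\mu(t)\,t\,e(cjq(x))\,\vartheta_1(\tau,jx)\,d\tau.
\]
\end{lemma}
\begin{proof}
We have $\gamma\in S\,\Gamma_0(p)$ for $p|t$ and $\gamma\in\Gamma_0(p)$ for $p\mid N/t$. Therefore $\sum_{t\kappa=0}\mathbf e_\kappa=\mu(t)\,t\,\rho(\gamma)\mathbf e_0$. Take the inner product of \eqref{law} with this vector, and put $w=jx$.
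\end{proof}

\subsection{The theta lift}
By the case $t=1$, the form $\omega[L]$ is $\Gamma_0(N)$-invariant. By \eqref{law}, $d\omega[L]$ has moderate growth at every cusp. So we may define
\[
\Phi(L,\nu)=\langle f,\omega[L]\rangle,\qquad\text{where}\quad
\langle h,\eta\rangle=-\frac1{8\pi}\int_{\Gamma_0(N)\backslash\HH}h\,d\eta .
\]
It is clear from the definition that
\begin{equation}\label{inv}
\Phi(gL,g\nu)=\Phi(L,\nu)\qquad(g\in\cG(\Q)).
\end{equation}

\begin{proposition}\label{fourier}
For every splitting \eqref{split} of a maximal lattice $L$, the function $\Phi(L,\nu(x,y))$ is given by \eqref{F} and \eqref{A} with $\Lambda'$ in place of $\cO'$.
\end{proposition}
\begin{proof}
For $\xi=az+\beta+cz'$ we have $(\xi,\nu)=(s-a)/y$ with $s=(\beta,x)-cq(x)-cy^2$. Poisson summation gives, with $j=c\tau+d$,
\[
\sum_{a\in\Z}e(-ac\tau)\,e^{-\pi v(a-s)^2/y^2}=y\,v^{-1/2}\sum_{d\in\Z}e(-sj)\,e^{-\pi y^2j^2/v}.
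\]
Using $j-2icv=\bar j$ and replacing $\beta$ by $-\beta$, we get
\[
\omega[L]=y\sum_{c,d\in\Z}e^{-\pi y^2|j|^2/v}\,e(cjq(x))\,\vartheta_1(\tau,jx)\,d\tau .
\]
The term $c=d=0$ is a holomorphic $1$-form, so it does not contribute to $d\omega[L]$.

Write any other pair as $m(c,d)$ with $m\ge1$ and $c,d$ coprime, and put $t=N/\gcd(c,N)$. Then $(c,d)$ is the bottom row of some $\gamma\in\Sigma_t$, unique up to left multiplication by powers of $\mat1t01$. By Lemma \ref{AL} the corresponding term is
\[
\frac{\mu(t)}t\,y\,\gamma^*\big(e^{-\pi m^2y^2/v}\,\vartheta_t(\tau,mx)\,d\tau\big).
\]
Since $\vartheta_t$ is holomorphic, the form in parentheses has exterior derivative
\[
-\pi m^2y^2e^{-\pi m^2y^2/v}\,\vartheta_t(\tau,mx)\,\frac{du\wedge dv}{v^2}.
\]
The translates of a fundamental domain of $\Gamma_0(N)$ by $\Sigma_t/\pm1$ tile $\HH$, and $f(\tau)=\varepsilon_tf(\gamma(\tau)/t)$. Unfolding, with a factor $2$ for $\pm(c,d)$, gives
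\[
\Phi(L,\nu)=\frac{y^3}4\sum_{t|N}\mu(t)\varepsilon_t\sum_{m\ge1}m^2\int_0^\infty\Big(\frac1t\int_0^tf(\tau/t)\,\vartheta_t(\tau,mx)\,du\Big)e^{-\pi m^2y^2/v}\,\frac{dv}{v^2}.
\]
This converges absolutely, because $\vartheta_t=O(1+v^{-2})$ while $f$ is bounded and decays exponentially as $v\to\infty$. The inner mean equals
\[
\sum_{0\ne\beta\in\Lambda^{(t)}}c_f(-tq(\beta))\,W_{0,ir/2}(4\pi q(\beta)v)\,e^{-2\pi q(\beta)v}\,e((m\beta,x)).
\]
By \eqref{Lt} we may let $\beta$ run over $\Lambda'\setminus\{0\}$. Finally, for $n>0$, \cite[4.22 (22)]{EMOT} gives
\[
\int_0^\infty W_{0,ir/2}(4\pi nv)\,e^{-2\pi nv-\pi m^2y^2/v}\,\frac{dv}{v^2}=\frac{4\sqrt n}{my}K_{ir}(4\pi m\sqrt n\,y).
\]
Collecting the terms with the same $m\beta$ finishes the proof.
\end{proof}

\begin{remark}\label{compare}
Write $\beta=n\beta_0\prod_{p|N}p^{u_p}$ with $\beta_0$ primitive in $\cO'$ and $\gcd(n,N)=1$. In \eqref{A} put $m=d\prod p^{a_p}$ with $d|n$, and $t=\prod p^{b_p}$. Then $t_p=2a_p+1-b_p$ runs once through $0,\dots,2u_p+1$, and the summand is
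\[
c_f\Big(\frac{-q(\beta)}{d^2\prod p^{t_p-1}}\Big)\prod_{p|N}(-\varepsilon_p)^{t_p-1}.
\]
If $p$ divides the denominator of $q(\beta_0)$, the terms with $t_p=2u_p+1$ vanish. What remains is \cite[(2)]{NPW}.
\end{remark}

\section{The cuspidality of the theta lifts}\label{cusp}
Automorphy and cuspidality now follow together.

\begin{theorem}\label{cuspidal}
$F_f$ is a cusp form in $\cM(\Gamma,ir)$.
\end{theorem}
\begin{proof}
Proposition \ref{fourier} gives $F_f=\Phi(L_\cO,\cdot)$, which is $\Gamma$-invariant by \eqref{inv}. The coefficients $A(\beta)$ grow at most polynomially, and each term of \eqref{F} satisfies $\Delta F=-(r^2+4)F$ by Bessel's equation. Every cusp of $\Gamma$ is represented by a primitive isotropic $z\in L_\cO$. By Proposition \ref{fourier} the expansion at $z$ has no constant term and decays exponentially. So $F_f$ is cuspidal and bounded.
\end{proof}

\section{Hecke Theory}\label{hecke}
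In this section we show that the Hecke operators of $\cG$ act on $\omega[L]$ through the operators of Section \ref{maass}. This proves parts 2--4 of Theorem \ref{main}.

\subsection{Adelization and neighbours}
Let $K_p$ be the stabilizer of $L_\cO\otimes\Z_p$, let $K_\infty$ be that of $\nu_0=\nu(0,1)\in\Hf$, and put $K=\prod_{v}K_v$. The adelic lift is
\[
F_f(g)=\Phi(g_{\rm fin}L_\cO,\ g_\infty\nu_0),\qquad g\in\cG(\A).
\]
It is right $K$-invariant, and left $\cG(\Q)$-invariant by \eqref{inv}. It is the only such extension of \eqref{F}, since $\cG(\A)=\cG(\Q)\cG(\R)K$ by strong approximation.

The Witt index of $V\otimes\Q_p$ is $3$ if $p\nmid N$ and $1$ if $p|N$. For $k\ge1$ up to this index, let $C^{(k)}$ be the $K_p$-double coset of the element that acts as $\diag(p,p^{-1})$ on $k$ mutually orthogonal hyperbolic planes of $L_\cO\otimes\Z_p$ and trivially on their complement. These double cosets generate the Hecke algebra $\cH_p$ of $(\cG(\Q_p),K_p)$ \cite{Sat}. By the elementary divisor theorem for maximal lattices \cite{Ei,Sat}, $C^{(k)}$ replaces $\Phi(L,\nu)$ by $\sum_M\Phi(M,\nu)$. Here $M$ runs over the \emph{$k$-neighbours} of $L$, that is, the maximal lattices with $L/(L\cap M)\simeq(\Z/p\Z)^k$.

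We must therefore compute $C^{(k)}\omega[L]:=\sum_M\omega[M]$. This amounts to finding the number $n_k(\xi)$ of $k$-neighbours that contain a given vector $\xi$. Put
\[
E=\{\xi\in p^{-1}L:q(\xi)\in\Z\}\ \supset\ L\ \supset\ L^\circ=\{\xi\in L:p\mid q(\xi)\}\ \supset\ J=L\cap pL'.
\]
Then $n_k$ is supported on $E$. The quotient $\bar L=L/J$ is a non-degenerate quadratic space over $\F_p$. If $p\nmid N$ it is split of dimension $6$. If $p|N$ it is the sum of a hyperbolic plane and the norm form of the residue field $\F_{p^2}$ of $\cO\otimes\Z_p$.

\begin{lemma}\label{count}
The function $n_1$ takes the following values.
\[
\begin{array}{c|cccc}
 & E\setminus L & L\setminus L^\circ & L^\circ\setminus J & J\\ \hline
p\nmid N & 1 & p^3+p^2+p+1 & 1+p(p+1)^2 & P\\
p\mid N & 1 & p^2(p+1) & p^2 & p^2(p^2+1)
\end{array}
\]
For $p\nmid N$ and $k=2,3$ we have
\begin{equation}\label{nk}
n_k=R_k\Big(n_1-\frac{p^{k-1}-1}{p^k-1}P\cdot\mathbf 1_L\Big).
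\end{equation}
\end{lemma}
\begin{proof}
Call a subspace isotropic if $q$ vanishes on it. For a $k$-neighbour $M$, the definition of $C^{(k)}$ shows that the image $X$ of $pM$ in $\bar L$ is isotropic of dimension $k$, and that $L\cap M$ is the preimage $L_X$ of $X^\perp$.

Conversely, fix such an $X$. By Hensel's lemma it is spanned by isotropic vectors taken from $k$ mutually orthogonal hyperbolic planes of $L\otimes\Z_p$. So the $p$-part of $L_X'/L_X$ is
\[
\F_p^k\oplus D_p\oplus\F_p^k,\qquad q(a,\kappa,b)=a\cdot b/p+q(\kappa),
\]
with $L/L_X$ as the last summand. The neighbours belonging to $X$ correspond to the isotropic $k$-dimensional subspaces that meet $L/L_X$ trivially. As $D_p$ is anisotropic, these are the isotropic subspaces that project isomorphically onto the first summand. A vector $\xi\in L$ lies in all these neighbours if $\bar\xi\perp X$, and in none otherwise. For $\xi\in E\setminus L$, the image of $p\xi$ in $\bar L$ is isotropic, and non-zero by \eqref{Lt}. Such a $\xi$ can lie in a neighbour belonging to $X$ only if this image is in $X$, and then $\xi$ defines an isotropic element $(a,\kappa,b)$ with $a\ne0$.

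Let $k=1$. The subspaces in question are the $|D_p|$ lines spanned by the vectors $(1,\kappa,-pq(\kappa))$. Hence $n_1=1$ on $E\setminus L$. For $\xi\in L$, $n_1(\xi)$ is $|D_p|$ times the number of points of the projective quadric of $\bar L$ orthogonal to $\bar\xi$. If $p\nmid N$, these points form, in the order of the table, a smooth quadric in $\mathbb P^4$, a cone over a split quadric surface, and the split quadric in $\mathbb P^5$. If $p|N$, they form a conic, a point, and the non-split quadric surface. This gives the table.

Now let $p\nmid N$ and $k=2,3$. The subspaces are the graphs of the $p^{k(k-1)/2}$ alternating $k\times k$ matrices. Exactly $p^{(k-1)(k-2)/2}$ of them contain a given isotropic $(a,b)$ with $a\ne0$. Let $s_k$ be the number of $X$ containing a given isotropic line $\ell$. Since $\ell^\perp/\ell$ is split of dimension $4$, we have $s_2=(p+1)^2$ and $s_3=2(p+1)$. Thus $R_k=p^{(k-1)(k-2)/2}s_k$, which proves \eqref{nk} on $E\setminus L$.

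For $\xi\in L$ we count the pairs $\ell\subset X$ with $\ell\perp\bar\xi$. Put $[k]=(p^k-1)/(p-1)$. There are $s_kP/[k]$ spaces $X$. Each contains $[k-1]$ such lines, and $p^{k-1}$ more if $X\perp\bar\xi$. Hence
\[
s_k\,n_1(\xi)=\frac{[k-1]}{[k]}s_kP+p^{k-1}\#\{X:X\perp\bar\xi\}.
\]
After multiplication by $p^{(k-1)(k-2)/2}$ the last term becomes $n_k(\xi)$, and \eqref{nk} follows.
\end{proof}

Write $\omega=\omega[L]$. Pull-back by $\tau\mapsto a^2\tau$, for rational $a>0$, sends $\omega[Y]$ to $a^3\omega[aY]$. Pull-back by $\tau\mapsto\tau+b$ multiplies the term of $\xi$ by $e(bq(\xi))$. Therefore
\begin{equation}\label{dict}
\omega[E]=p\,\sU^2\omega,\qquad \omega[L^\circ]=p^{-1}\sV\sU\omega,\qquad \omega[J]=p^{-3}\sV^2\omega[p^{-1}J].
\end{equation}

\subsection{The case $p\nmid N$}
\begin{theorem}
If $p\nmid N$ and $\sT f=p^{1/2}\lambda_pf$, then $C^{(k)}F_f=\mu_kF_f$ for $k=1,2,3$.
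\end{theorem}
\begin{proof}
The table says that $n_1=\mathbf 1_E+(p^3+p^2+p)\mathbf 1_L+p^2\mathbf 1_{L^\circ}+p^4\mathbf 1_J$. Here $J=pL$ and $\sU\sV\omega=p\omega$, so \eqref{dict} gives
\[
C^{(1)}\omega=p(\sU^2+\sV\sU+\sV^2)\omega+(p^3+p^2+p)\omega=(p\sT^2+p^3+p)\,\omega .
\]
Pairing with $f$ gives $\mu_1$, since $\sT$ is self-adjoint. Then \eqref{nk} gives $\mu_2$ and $\mu_3$.
\end{proof}

\subsection{The case $p\mid N$}
\begin{theorem}
Let $p|N$, and let $f$ be a Hecke eigenform belonging to the newform $f_0$ of level $N_0$. Then $F_f$ is an eigenfunction of $C^{(1)}$. The eigenvalue is $p^3+p^2+p-1$ if $p|N_0$, and $p^2\lambda_p(f_0)^2-p^2-1$ if $p\nmid N_0$.
\end{theorem}
\begin{proof}
Now $p^{-1}J=L^{(p)}$. Lemma \ref{AL} says that $\sW\sV\omega[L^{(p)}]=-p\,\omega$, so $\sV\omega[L^{(p)}]=-p\,\sW\omega$. By \eqref{Lt} we also have $\sU\sV\omega[L^{(p)}]=p\,\omega$. Hence
\begin{equation}\label{trace}
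\Tr\omega=\omega+\sU\sW\omega=0 .
\end{equation}
Put $\eta=\Tr\sW\omega=(\sU+\sW)\omega$. This form has level $N/p$, and $\sU^2\omega=\sU\eta+\omega$ by \eqref{trace}. The table says that $n_1=\mathbf 1_E+(p^3+p^2-1)\mathbf 1_L-p^3\mathbf 1_{L^\circ}+p^4\mathbf 1_J$. So \eqref{dict} gives
\begin{equation}\label{ram}
\begin{aligned}
C^{(1)}\omega&=p\,\sU^2\omega+(p^3+p^2-1)\,\omega-p^2\sV\eta\\
&=(p^3+p^2+p-1)\,\omega+p\,\sT\eta-p(p+1)\sW\eta .
\end{aligned}
\end{equation}
If $p|N_0$, then $\Tr f=0$. So $f$ pairs to zero with $\eta$ and $\sT\eta$, and also with $\sW\eta$ because $\sW f=\varepsilon_pf$. This settles the first case.

If $p\nmid N_0$, then $f=h+\varepsilon_p\sW h$, where $h$ is a combination of the $f_0(d\tau)$ with $d\mid N/(pN_0)$. Thus $h$ has level $N/p$ and $\sT h=p^{1/2}\lambda_p(f_0)h$. By \eqref{trace}, every maximal lattice $M$ satisfies
\[
\langle f,\omega[M]\rangle=\frac{\varepsilon_p}{p+1}\langle h,\Tr\sW\omega[M]\rangle .
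\]
The operator $\Tr\sW=\sU+\sW$ sends $\omega$, $\sT\eta$, $\sW\eta$ to $\eta$, $\sT^2\eta$, $(p+1)\eta$. It therefore sends \eqref{ram} to $(p\sT^2-p^2-1)\eta$, and pairing with $h$ settles the second case.
\end{proof}

\section{Non-vanishing of the lift}\label{nonvan}
In this section we finish the proof of Theorem \ref{main}. We use Meyer's theorem \cite[Chapter IV, 3.2]{Se}: an indefinite rational quadratic form in at least five variables has a non-trivial zero.

\begin{theorem}
If the Atkin--Lehner eigenform $f$ is non-zero, then $F_f\ne0$.
\end{theorem}
\begin{proof}
The forms in $S(\Gamma_0(N),r)$ whose coefficients of negative index all vanish make up a Hecke-stable subspace. It contains no eigenform $\sum a_df_0(d\tau)\neq0$, since for the least $d$ with $a_d\ne0$ the coefficient of index $-d$ is $a_dc_{f_0}(-1)\ne0$. So the subspace is zero, and there is a least $n>0$ with $c_f(-n)\ne0$.

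Choose $\beta_1\in\cO'$ with $q(\beta_1)\equiv n/N\pmod1$. Then $\xi=(q(\beta_1)-n/N,\beta_1,1)\in L_\cO'$ has $q(\xi)=n/N$. The space $\xi^\perp$ has signature $(4,1)$, so by Meyer's theorem it contains a primitive isotropic $z\in L_\cO$. In the splitting \eqref{split} at $z$ we have $\xi=az+\beta$ with $\beta\in\Lambda'$ and $q(\beta)=n/N$. By the minimality of $n$, only the term $(m,t)=(1,N)$ survives in \eqref{A}. So by Proposition \ref{fourier} the $\beta$-th coefficient of $F_f$ at the cusp $z$ is $\pm\sqrt{n/N}\,c_f(-n)\ne0$.
\end{proof}

\begin{remark}
Thus the lift is injective on each Atkin--Lehner eigenspace, and \cite[Theorem 7.1]{NPW} should be read in this sense. By \eqref{trace}, the linear extension of the lift to all of $S(\Gamma_0(N),r)$ kills every form of level $N/p$.
\end{remark}

\section{CAP representation associated to the lift}\label{cap}
In this section $f$ is a newform, and we prove Theorem \ref{main2}. We use two standard facts \cite{Car,Mac,Sat}. An irreducible spherical representation is determined by its Hecke eigenvalues. The spherical constituent of an unramified principal series is tempered only if the inducing character is unitary.

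\subsection{Local components of the representation}
Part 1 follows by the usual argument (compare \cite{NPS}). The cusp form $F_f$ is an eigenfunction of every $\cH_p$. As a Laplace eigenfunction, it is also an eigenfunction of the spherical means on $\Hf$. So averaging over $K$ takes each translate of $F_f$ to a multiple of $F_f$, and $\pi^K=\C F_f$. In any orthogonal decomposition of the unitary representation $\pi$, the generator $F_f$ must then lie in one summand. Hence $\pi$ is irreducible.

For any prime $p$ and $\varsigma\in\C^\times$, let $\chi$ be the unramified character with $\chi(p)=\varsigma$. Let $I(\chi)$ be the normalized induction of $\chi\otimes1$ from the stabilizer of the line through $z=(1,0,0)$, whose Levi factor is $\Q_p^\times\times\OO(B\otimes\Q_p)$. Its spherical vector is $g\mapsto(p^{-2}\varsigma)^l$, where $\Q_pz\cap g(L_\cO\otimes\Z_p)=p^l\Z_pz$. Sorting the neighbours of $L_\cO$ according to $l=1,0,-1$ shows that $C^{(k)}$ acts on this vector by
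\[
p^{-2}\varsigma\big(n_k(pz)-n_k(z)\big)+\big(n_k(z)-n_k(z/p)\big)+p^2\varsigma^{-1}n_k(z/p).
\]
For $k=1$, Lemma \ref{count} evaluates this as
\[
p^2(\varsigma+\varsigma^{-1})+p(p+1)^2\quad(p\nmid N),\qquad p^2(\varsigma+\varsigma^{-1})+p^2-1\quad(p|N).
\]
These are the eigenvalues of $F_f$ when $\varsigma=\alpha_p^2$ and $\varsigma=p$ respectively. By \eqref{nk}, the eigenvalues for $k=2,3$ then agree as well. So $\pi_p$ is the spherical constituent of $I(\chi)$. This is part 3. Part 2 follows by induction in stages, because the trivial representation of $\OO(2,2)$ has Satake parameter $\diag(p,1,1,p^{-1})$.

All these parameters contain $p$, so no $\pi_p$ is tempered. The Laplace eigenvalue identifies $\pi_\infty$ with the spherical constituent of the normalized induction of $y\mapsto y^{ir}$, which is tempered for real $r$. This is part 4.

\subsection{The CAP property}
As in \cite{NPW}, the inducing representation is built from $\sigma\boxtimes\sigma$. The projective similitude group of $(M_2,\det)$ is $(\PGL_2\times\PGL_2)\rtimes\langle\iota\rangle$, where $\iota$ exchanges the factors. Regard $f$ as a function on $\PGL_2(\A)$ and put
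\[
\Psi\big((h_1,h_2)\,\iota'\big)=f(h_1)f(h_2),\qquad \iota'\in\textstyle\prod_v\langle\iota_v\rangle .
\]
This function is automorphic because it is symmetric in $h_1$ and $h_2$. Its pull-back to $\OO(2,2)(\A)$ is a cusp form, and it is non-zero on the image of $\SL_2(\R)\times\SL_2(\R)$. Let $\sigma'$ be an irreducible summand of the representation it generates. For $p\nmid N$, $\sigma'_p$ is spherical with parameter
\[
\diag(\alpha_p,\alpha_p^{-1})\otimes\diag(\alpha_p,\alpha_p^{-1})=\diag(\alpha_p^2,1,1,\alpha_p^{-2}).
\]
Induce the cuspidal representation $|\cdot|^{-1}\otimes\sigma'$ of $\A^\times\times\OO(2,2)(\A)$ to $\OO(3,3)(\A)$. The result has an irreducible constituent with parameter $\diag(p,\alpha_p^2,1,1,\alpha_p^{-2},p^{-1})$ at every $p\nmid N$. This is Weyl conjugate to the parameter of $\pi_p$. So the constituent is nearly equivalent to $\pi$, which is part 5.

\subsection{Global standard $L$-function}
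For $p\nmid N$, part 2 shows that the factor of $L(F_f,{\rm std},s)$ is
\begin{equation}\label{Lp}
L_p(\sym^2f,s)\,\zeta_p(s-1)\zeta_p(s)\zeta_p(s+1).
\end{equation}
For $p|N$ the factor is, by the definition of \cite[(7.6)]{Su} adopted in \cite{NPW},
\[
(1-\chi(p)p^{-s})^{-1}(1-\chi(p)^{-1}p^{-s})^{-1}\zeta_p(s)\zeta_p(s+1).
\]
Here $\sigma_p$ is an unramified twist of the Steinberg representation, so $L_p(\sym^2f,s)=\zeta_p(s+1)$ \cite{GJ}. Since $\chi(p)=p$, we obtain \eqref{Lp} again.

Finally, let $\phi$ be the Langlands parameter of $\sigma_p$, for any $p$. It has determinant $1$, so the exterior square of the parameter of $\Pi_p$ is
\[
\wedge^2\big(\phi|\cdot|^{-1/2}\oplus\phi|\cdot|^{1/2}\big)=\sym^2\phi\ \oplus\ |\cdot|^{-1}\oplus1\oplus|\cdot| .
\]
Its $L$-factor is also \eqref{Lp}. This proves part 6 and completes the proof of Theorem \ref{main2}.

\end{document}
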